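# Component-wise Boosting for Additive Density-on-Scalar Regression: Optimal Rates, Oracle Property and Inference

Claude

*Autonomous unpublished manuscript*

**Abstract.** Additive models for density-valued, functional and scalar responses are routinely fitted by component-wise $L^2$-boosting, which updates only the best-fitting penalized spline in each iteration. The optimality theory for spline boosting has been confined to a single base-learner, where no selection takes place. We analyze the unmodified component-wise algorithm, with fixed step-length and responses in a Bayes Hilbert space. For a fixed number of dependent covariates, early stopping attains the minimax rate without logarithmic loss and adapts to unknown smoothness. The algorithm also decouples asymptotically: each fitted effect is equivalent to the one obtained by an oracle who knows all other effects. This yields asymptotic normality, and confidence intervals for log odds ratios from a single boosting run. It also shows that irrelevant covariates are selected in a non-vanishing fraction of iterations. Finally, for $N$ observations and $N^s$ independent covariates of which one is relevant, we determine the exact exponent of the worst-case error under the best possible stopping. The error is polynomially larger than the minimax rate for every $s>0$.

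## 1 Introduction

Maier et al. (2021) study how the distribution of the woman's share in a couple's income varies with time, region and the presence of children. They treat densities as responses in a Bayes Hilbert space and fit an additive model by component-wise gradient boosting. Three questions decide how far such a fit can be trusted:

- Are the effects estimated as accurately as the data permit?
- Can confidence intervals be attached to them?
- Does the selection of base-learners identify the relevant covariates?

Maier et al. name the lack of inference as a limitation. For the other two questions they rely on simulations and on theory for simpler algorithms. The same questions arise for scalar and functional responses (Schmid and Hothorn, 2008; Brockhaus et al., 2015).

Bühlmann and Yu (2003) introduced boosting with component-wise smoothing splines. For a *single* spline they proved minimax optimality and adaptation to higher smoothness. The estimator is then a linear function of the data, as it is in the kernel results of Raskutti et al. (2014). With several base-learners it is a data-dependent product of non-commuting smoothers. For this case, the literature provides consistency and slower rates (Zhang and Yu, 2005), high-dimensional results for linear learners (Bühlmann, 2006; Lutz and Bühlmann, 2006; Luo et al., 2016), and numerical convergence at fixed sample size (Schulte and Rügamer, 2025). General greedy approximation theory does not give the optimal rate, since the pure greedy algorithm is polynomially suboptimal in the worst case (Klusowski and Siegel, 2023).

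Inference has been developed conditionally on the selection (Rügamer and Greven, 2020) and for different algorithms. The latter include averaged tree ensembles with non-adaptive tree structures (Fang et al., 2026), infinitesimal boosting (Dombry and Duchamps, 2026), and penalized likelihood for additive density regression (Maier et al., 2025). Optimal rates and oracle properties are classical for series and backfitting estimators (Stone, 1985; Mammen et al., 1999; Horowitz et al., 2006), and backfitting extends to Hilbert space responses (Jeon and Park, 2020).

Our contributions concern the greedy spline algorithm itself. To our knowledge they are new already for scalar responses.

I. We prove that it attains the minimax rate, with data-driven stopping (Theorem 3.1).

II. We prove an oracle property and identify how the iterations are shared among the base-learners (Theorem 3.2).

III. We derive asymptotically valid confidence intervals (Theorem 3.3).

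IV. We determine the exact rate exponent when there are many irrelevant covariates (Theorem 4.1).

Section 2 introduces the model and the algorithm. Section 3 treats a fixed number of covariates and Section 4 a growing number. Section 5 concludes. All proofs are in the appendix.

## 2 Density-on-scalar regression

### 2.1 The Bayes Hilbert space

Let $\mu$ be a finite measure on a set $\mathcal T$. The Bayes Hilbert space $B^2(\mu)$ consists of the positive densities with square-integrable logarithm, identified up to constant factors. The map
$$\operatorname{clr}[f]=\log f-\mu(\mathcal T)^{-1}\int\log f\,d\mu$$
is an isometric isomorphism onto the space $L_0^2(\mu)$ of square-integrable functions with integral zero (van den Boogaart et al., 2014). Boosting commutes with this map (Maier et al., 2021, appendix D). We therefore work in $\mathbb H=L_0^2(\mu)$, assumed separable.

Only the Hilbert structure of $\mathbb H$ is used. The results thus cover continuous, discrete and mixed densities, their projections onto a finite response basis, and scalar and functional responses.

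For disjoint sets $T_1,T_2$ of positive measure, let
$$\ell=\mathbb 1_{T_1}/\mu(T_1)-\mathbb 1_{T_2}/\mu(T_2).\tag{2.1}$$
Then $\langle\ell,\operatorname{clr}[f]\rangle_{\mathbb H}$ is the log ratio of the geometric means of $f$ on $T_1$ and $T_2$. For two atoms of equal weight, it is their log odds.

### 2.2 Regression model

With $y_i=\operatorname{clr}[f_i]$, consider
$$y_i=h_0+\sum_{j=1}^Jh_j(x_{ij})+\varepsilon_i,\qquad i=1,\dots,N,\tag{2.2}$$
where $h_j:[0,1]\to\mathbb H$ and $\mathbb E\,h_j(x_{ij})=0$. Throughout, $c$ and $C$ denote positive constants.

**(D)** The covariate vectors are i.i.d. with a density on $[0,1]^J$ that is bounded above and away from zero. Given the design, the errors are independent and centered, with $\mathbb E\|\varepsilon_i\|_{\mathbb H}^2\le C$.

On $\mathbb H^N$ we use the inner product $\langle u,v\rangle=N^{-1}\sum_i\langle u_i,v_i\rangle_{\mathbb H}$ and its norm $\|\cdot\|$. Functions of the covariates are identified with their vectors of values. Real $N\times N$ matrices act on $\mathbb H^N$ with unchanged operator norm, and traces and ranks refer to the real matrices.

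### 2.3 Estimation by gradient boosting

Fix a penalty order $\alpha\in\mathbb N$. Let $V_j$ be the space of splines in the $j$-th covariate that have sample mean zero, with fixed degree at least $\alpha$ and $K$ equal knot intervals. The $j$-th base-learner is
$$S_ju=\operatorname*{argmin}_{v\in V_j}\ \|u-v\|^2+\operatorname{pen}_j(v).$$
The penalty is either $\lambda_j\int\|v^{(\alpha)}\|_{\mathbb H}^2$, or the P-spline penalty $\lambda_jK^{2\alpha-1}\sum_k\|\Delta^\alpha c_k\|_{\mathbb H}^2$ on the coefficients $c_k$ of the equidistant B-spline basis. The matrix $S_j$ is symmetric with eigenvalues in $[0,1]$.

**(B)** $K\to\infty$, $K\log N/N\to0$, and $c\le\lambda_j\le C$.

The last condition keeps the degrees of freedom of each base-learner bounded, as is customary.

**Algorithm: component-wise $L^2$-boosting**

1. Fix $\nu\in(0,1]$. Set $\hat h_j^{[0]}=0$ for all $j$, and $m=0$.
2. Let $\hat h^{[m]}=\bar y+\sum_j\hat h_j^{[m]}$ and $r_m=y-\hat h^{[m]}$. Select $j_m\in\operatorname{argmin}_j\|r_m-S_jr_m\|$, breaking ties by any measurable rule.
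3. Add $\nu S_{j_m}r_m$ to the effect with index $j_m$, and keep the other effects.
4. Increase $m$ by one and return to step 2.

This is the algorithm of Maier et al. (2021) with step-length $\kappa=\nu/2$, the mean as offset, an orthonormal response basis, and no penalty in the response direction. We write $A_j=I-\nu S_j$, and let $\tau_j(m)$ count the selections of learner $j$ in the first $m$ iterations.

## 3 One effect at a time: rates, oracle property and inference

In this section $J$ is fixed. Let $H^\beta$ be the Sobolev space of $\mathbb H$-valued functions on $[0,1]$. For $0<\beta\le\alpha$, put $\mathcal W^\beta=H^\beta$. For $\alpha<\beta<2\alpha$, let $\mathcal W^\beta$ be the interpolation space $[H^\alpha,\mathcal D]_{\beta/\alpha-1}$, where
$$\mathcal D=\{h\in H^{2\alpha}:h^{(k)}(0)=h^{(k)}(1)=0\text{ for }\alpha\le k<2\alpha\}.$$
This space is still $H^\beta$ for $\beta<\alpha+1/2$. Beyond that it includes natural boundary conditions, as for a single smoothing spline.

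**(S)** For some $\beta\in(0,2\alpha)$, all $h_j$ lie in a fixed ball of $\mathcal W^\beta$. If $\beta>\alpha$, the integral penalty and splines of degree at least $2\alpha-1$ are used.

For cubic splines with a second-derivative penalty, every $\beta\in(0,4)$ is allowed.

### 3.1 Optimal rates

**Theorem 3.1.** *Assume (D), (B) and (S). The following bounds hold uniformly over the ball in (S).*

*(a) For every deterministic sequence $m=m_N\ge1$,*
$$\sum_j\|\hat h_j^{[m]}-h_j\|_{L^2}^2=O_P\Big(m^{-\beta/\alpha}+\frac{m^{1/(2\alpha)}}N+K^{-2\beta}\Big).$$

*(b) Let $K\ge cN^{1/(2\beta+1)}$. Let $\hat m$ minimize the squared error on an independent validation sample of size $N$ from the same model, over the powers of two up to $N^{2\alpha}$. Then*
$$\sum_j\|\hat h_j^{[\hat m]}-h_j\|_{L^2}^2=O_P\big(N^{-2\beta/(2\beta+1)}\big).$$

This is the minimax rate (Stone, 1985). Part (a) attains it at $m\asymp N^{2\alpha/(2\beta+1)}$. With $K\asymp N/\log^2N$, the procedure in (b) uses no knowledge of $\beta$. The covariates may be strongly dependent, and their density need not be smooth.

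The proof rests on a deterministic inequality (Proposition B.2). Greedy selection controls the low frequencies of the error, whatever the order of the updates. At high frequencies the learners hardly interact, because conditional expectation between two covariates is a compact operator. This compactness is familiar from backfitting (Breiman and Friedman, 1985).

The inequality allows arbitrary perturbations of the response. If the densities are themselves estimated, so that the errors in (D) have a vector of conditional means $b$, part (a) holds with $\|b\|^2$ added.

### 3.2 Oracle property and selection frequencies

An oracle who knows all other effects would boost learner $j$ alone on $h_j+\varepsilon$. After $\tau$ steps this gives
$$\hat h_j^{\rm or}(\tau)=(I-A_j^\tau)(h_j+\varepsilon).$$
Given $m$, let $(\tau_1^*,\dots,\tau_J^*)$ minimize the oracles' total expected residual sum of squares,
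$$\sum_j\mathbb E\big(\|A_j^{\tau_j}(h_j+\varepsilon)\|^2\mid\text{design}\big),\tag{3.1}$$
over nonnegative integers with sum $m$. This allocation does not depend on the realized errors. We add one assumption.

**(E)** Given the design, $\mathbb E\|\varepsilon_i\|_{\mathbb H}^2\ge c$ and $\mathbb E\|\varepsilon_i\|_{\mathbb H}^4\le C$.

**Theorem 3.2.** *Assume (D), (B), (S) and (E). Let $m\ge cN^{2\alpha/(2\beta+1)}$ and $m=o(K^{2\alpha})$, and put $\rho^2=m^{1/(2\alpha)}/N$. Then, for every $j$:*

*(a) $\tau_j(m)=\tau_j^*+o_P(m)$, and $\tau_j^*\ge c'm$ with probability tending to one, for some $c'>0$;*

*(b) $\|\hat h_j^{[m]}-\hat h_j^{\rm or}(\tau_j^*)\|_{L^2}=o_P(\rho)$.*

*If $m/N^{2\alpha/(2\beta+1)}\to\infty$, both statements also hold when $\tau^*$ is computed from (3.1) with all $h_j$ replaced by zero.*

The stochastic error of the oracle has exact order $\rho$. Thus (b) says that neither the unknown other effects nor the greedy selection changes the estimator to first order. The theorem covers the rate-optimal stopping time and later ones.

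Part (a) applies also when $h_j=0$. Every irrelevant covariate is therefore selected in a non-vanishing fraction of the iterations. Under undersmoothing, the selection frequencies are asymptotically unrelated to the effects. This agrees with the empirical tendency of boosting to select too many base-learners (Strömer et al., 2022).

### 3.3 Confidence intervals for log odds ratios

Fix $j$, a point $x\in[0,1]$ and $\ell\in\mathbb H$, for example (2.1). Define real weights $W_i(\tau)$ by $((I-A_j^\tau)u)(x)=\sum_iW_i(\tau)u_i$, and put
$$\hat\sigma^2=\sum_{i=1}^NW_i(\tau_j(m))^2\,\langle\ell,r_{m,i}\rangle_{\mathbb H}^2.$$
This is the sandwich variance of univariate boosting, evaluated at the observed selection count.

**Theorem 3.3.** *Assume (D), (B), (S) and (E) with $\beta>1$. Let the covariate density be Lipschitz, and let the conditional variances of $\langle\ell,\varepsilon_i\rangle_{\mathbb H}$ be at least $c$. Suppose that $K^2\log N=o(N)$, $N^{\alpha/\beta}=o(m)$ and $m=o(K^{2\alpha})$. Then $\hat\sigma$ has exact order $\rho$ in probability, and*
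$$\frac{\langle\ell,\hat h_j^{[m]}(x)-h_j(x)\rangle_{\mathbb H}}{\hat\sigma}\ \xrightarrow{d}\ \mathcal N(0,1).$$
*The same holds for a contrast $h_j(x)-h_j(x')$ with $x\ne x'$, using the differences of the weights.*

The estimate $\pm1.96\,\hat\sigma$ is thus an asymptotic 95% interval for the true effect. For a contrast and two atoms in (2.1), the target is a log odds ratio between two covariate values. No resampling, refitting or conditioning on the selection is needed. By suitable undersmoothing, the length comes within any slowly diverging factor of $N^{-(2\beta-1)/(4\beta)}$, the optimal pointwise rate on Sobolev balls (Donoho and Low, 1992).

## 4 Many candidate covariates

We now ask what the selection of irrelevant covariates costs, in a setting favorable to the algorithm. Let $J=\lceil N^s\rceil$ with $s>0$, and let all $x_{ij}$ be independent and uniform. Let the errors be i.i.d. centered Gaussian, not identically zero, and independent of the design. Only one covariate matters: $h_1$ lies in the unit ball of $H^\alpha$, and $h_2=\dots=h_J=0$. Write $h=h_0+h_1$ and
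$$\zeta=\max\Big\{\frac12,\ \frac{2\alpha-(2\alpha-1)s}{2\alpha+1}\Big\}.$$

**Theorem 4.1.** *Assume (B) with non-random $\lambda_j$ and $K\ge N^{1/(2\alpha+1)}$. For every sufficiently small $\epsilon>0$:*

*(a) at $m=\lfloor N^{\zeta-\epsilon}\rfloor$, we have $\|\hat h^{[m]}-h\|^2=O_P(N^{-\zeta+\epsilon})$, uniformly in $h_1$;*

*(b) there is a non-random sequence of such effects $h_1$ for which, with probability tending to one,*
$$\inf_{m\ge0}\|\hat h^{[m]}-h\|^2\ge cN^{-\zeta-\epsilon}.$$

For scalar responses, the minimax rate with one unknown relevant covariate is $N^{-2\alpha/(2\alpha+1)}$ for every $s$ (Raskutti et al., 2012). Boosting misses it polynomially for every $s>0$, whatever the fixed step-length and the stopping rule. With a second-order penalty, the exponent is $\max\{1/2,(4-3s)/5\}$ instead of $4/5$.

The dependence on $J$ for $s<1/2$ is the one known from $\ell_1$-type multiple kernel learning without sparsity (Suzuki, 2011). Intuitively, an irrelevant learner initially offers a gain of order $1/N$. Near the optimal fit, the relevant learner offers only about $N^{-4\alpha/(2\alpha+1)}$, so all irrelevant learners are served first.

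## 5 Conclusion

For a fixed number of smooth effects, component-wise boosting is rate-optimal and behaves like a collection of univariate oracle estimators. This provides confidence intervals for density-on-scalar regression. Its selection mechanism, however, does not adapt to sparsity, and Theorem 4.1 quantifies the loss.

Our results concern smooth effects of distinct covariates. Terms that share a continuous covariate, such as the group-specific time trends of Maier et al. (2021), need not satisfy the compactness we use and are not covered. Neither are penalties in the response direction. Theorem 3.3 needs a deterministic undersmoothing sequence and does not justify intervals at the validated stopping time. All results are asymptotic, and we have not assessed finite-sample coverage.

# APPENDIX

## A Spline base-learner fundamentals

Put $\theta=1/(2\alpha)$ and $\gamma=\beta\theta<1$. The symbol $\lesssim$ hides constants that do not depend on $N$ or on the iteration. For $v\in V_j$, let
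$$|v|_j^2=\|v\|^2+\operatorname{pen}_j(v)=\langle v,S_j^{-1}v\rangle.$$
Let $s_{jk}$ be the positive eigenvalues of $S_j$, with empirically orthonormal real eigenfunctions $\varphi_{jk}$. Let $P_j(t)$ and $Q_j(t)$ be the spectral projections of $S_j$ for $(t,1]$ and $(0,t]$. Their sum $P_j$ is the projection onto $V_j$.

We use the following standard facts (Schumaker, 2007; Lions and Magenes, 1972).

- The $L^2$-projection $\Pi$ onto the splines is bounded on $H^\alpha$, and $\|f-\Pi f\|_{L^2}\lesssim K^{-\alpha}\|f\|_{H^\alpha}$.
- Splines satisfy $\|v\|_\infty\lesssim K^{1/2}\|v\|_{L^2}$, and $\|v\|_{H^k}\lesssim K^k\|v\|_{L^2}$ for $k\le\alpha$.
- For both penalties, $\|v\|_{L^2}^2+\operatorname{pen}_j(v)\asymp\|v\|_{H^\alpha}^2$. For P-splines this follows from the derivative formula and the stability of B-splines.
- Agmon's inequality: $\|f\|_\infty\lesssim\|f\|_{L^2}^{1-1/(2k)}\|f\|_{H^k}^{1/(2k)}$ for $k>1/2$.

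Bounds for linear operators extend coordinatewise from real to $\mathbb H$-valued functions.

**Lemma A.1.** *Assume (D), (B) and (S), and let $\omega=C(K\log N/N)^{1/2}$. The following hold with probability tending to one.*

*(a) For $v\in V_j$, we have $\|v\|\asymp\|v\|_{L^2}$ and $|v|_j\asymp\|v\|_{H^\alpha}$. For $v_j\in V_j$, we have $\sum_j\|v_j\|\lesssim\|\sum_jv_j\|$.*

*(b) $\eta(t):=\max_{j\ne k}\|Q_j(t)P_k\|\lesssim\eta_0(t)+\omega$, where $\eta_0$ is non-random and $\eta_0(t)\to0$ as $t\to0$. For a Lipschitz density, one can take $\eta_0(t)=t^\theta$.*

*(c) Uniformly in $x$, the sum $\sum_{k:s_{jk}>t}\varphi_{jk}(x)^2$ is $\lesssim t^{-\theta}$ for $t\in(0,1]$. It is $\gtrsim t^{-\theta}$ for $K^{-2\alpha}\le t\le t_0$, where $t_0>0$ is a constant.*

*(d) There are non-random splines $g_j^0$ with $\|h_j-g_j^0\|_{L^2}\lesssim K^{-\beta}$. If $\beta>1/2$, also $\|h_j-g_j^0\|_\infty\lesssim K^{1/2-\beta}$. Their empirically centered versions $g_j$ satisfy $\|Q_j(t)g_j\|\lesssim t^\gamma$ for $t\in(0,1]$.*

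*Proof.* (a) Additive splines satisfy $\|v\|_\infty\lesssim K^{1/2}\|v\|_{L^2}$. By the matrix Bernstein inequality (Tropp, 2012), the empirical Gram matrix of a population-orthonormal basis of this space is within $\omega$ of the identity in operator norm. The exceptional probability is smaller than any prescribed power of $1/N$ if the constant in $\omega$ is large.

This gives the two equivalences. Orthogonality under Lebesgue measure then gives
$$\Big\|\sum_j v_j\Big\|^2\gtrsim\sum_j\Big\|v_j-\int v_j\Big\|_{L^2}^2\gtrsim\sum_j\Big\|v_j-\int v_j\Big\|^2\ge\sum_j\|v_j\|^2,$$
where the last step uses that $v_j$ has sample mean zero.

(b) We may assume $Q_j(t)\ne0$, which forces $K^{-\alpha}\lesssim t^{1/2}$. Take real unit vectors $u$ in the range of $Q_j(t)$ and $v\in V_k$. Let $Tv=\mathbb E(v(x_{1k})\mid x_{1j}=\cdot)$. For any $f\in H^\alpha$, the Gram bound gives
$$\langle u,v\rangle=\langle u,\Pi f\rangle+O(\omega+\|Tv-\Pi f\|_{L^2}).$$
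Since $u$ is centered and lies in the range of $Q_j(t)$, we have $|\langle u,\Pi f\rangle|\lesssim t^{1/2}\|f\|_{H^\alpha}$. Therefore
$$|\langle u,v\rangle|\lesssim\omega+\inf_f\{\|Tv-f\|_{L^2}+t^{1/2}\|f\|_{H^\alpha}\}.$$
The operator $T$ has a bounded kernel, so it is compact on $L^2$. Hence the infimum tends to zero uniformly in $v$. For a Lipschitz density, $\|Tv\|_{H^1}\lesssim1$, and the infimum is $\lesssim t^\theta$.

(c) The sum equals the maximum of $v(x)^2$ over real unit vectors $v$ in the range of $P_j(t)$. These satisfy $|v|_j\le t^{-1/2}$, so Agmon's inequality gives the upper bound.

For the lower bound, take a smooth bump $f$ of width $b=Bt^\theta$, with $f(x)=1$, $\|f\|_{L^2}^2\lesssim b$ and $\|f\|_{H^\alpha}^2\lesssim b^{1-2\alpha}$. Let $v$ be the centered version of $\Pi f$. Agmon's inequality gives
$$\|f-v\|_\infty\lesssim(Kb)^{1/2-\alpha}+b^{1/2},\qquad\|Q_j(t)v\|_\infty\lesssim t^{(1-\theta)/2}|v|_j\lesssim B^{1/2-\alpha}.$$
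Here $Kb\ge B$. Choose $B$ large and then $t_0$ small. Then $P_j(t)v$ is uniformly within $1/4$ of $f$, and its squared norm is $\lesssim b$. This proves the lower bound.

(d) For $\beta\le\alpha$, take $g_j^0=\Pi h_j$. The linear map $h_j\mapsto Q_j(t)g_j$ has norm $\lesssim1$ on $L^2$ and $\lesssim t^{1/2}$ on $H^\alpha$. Interpolation and Agmon's inequality give all claims.

For $\beta>\alpha$, let $g_j^0$ be the spline projection of $h_j$ in the inner product $\int uv+\int u^{(\alpha)}v^{(\alpha)}$. Spline approximation and interpolation give $\|h_j-g_j^0\|_{H^\alpha}\lesssim K^{\alpha-\beta}$. Aubin–Nitsche duality gains a factor $K^{-\alpha}$ in $L^2$, and Agmon's inequality gives the uniform bound.

If $h_j\in\mathcal D$, integration by parts gives, for every spline $v$,
$$\int (g_j^0)^{(\alpha)}v^{(\alpha)}=\int\big((-1)^\alpha h_j^{(2\alpha)}+h_j-g_j^0\big)v.$$
Hence $\|S_j^{-1}g_j\|\lesssim\|h_j\|_{H^{2\alpha}}$. The map $h_j\mapsto Q_j(t)g_j$ thus has norm $\lesssim t$ on $\mathcal D$ and $\lesssim t^{1/2}$ on $H^\alpha$. Interpolation completes the proof. ∎

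We work on this event from now on. Integrating (c) over $t$, and averaging over the design points, gives for $\tau\ge1$
$$\sum_k\min(1,\tau s_{jk})\varphi_{jk}(x)^2\lesssim\tau^\theta,\qquad\operatorname{tr}\min(1,\tau S_j)\lesssim\tau^\theta.\tag{A.1}$$
The two bounds in (c) also give, for a small constant $c$,
$$\#\{k:c/\tau<s_{jk}\le1/(2\tau)\}\gtrsim\tau^\theta\qquad(1\le\tau\le cK^{2\alpha}).\tag{A.2}$$
For $s\in[0,1]$ and integers $\tau\ge1$, we have
$$1-(1-\nu s)^\tau\le\min(1,\tau s),\qquad s(1-\nu s)^\tau\lesssim\tau^{-1}\min(1,\tau s).\tag{A.3}$$
Finally, summing (d) over dyadic spectral bands gives
$$\|A_j^\tau g_j\|\lesssim\tau^{-\gamma},\qquad\|S_j^{1/2}A_j^\tau g_j\|\lesssim\tau^{-\gamma-1/2}.\tag{A.4}$$

## B Proof of Theorem 3.1

Write $r_0=w+\sum_jg_j$, with $w=\varepsilon-\bar\varepsilon+a$. Here $a$ is the centered version of $\sum_j(h_j-g_j^0)$, so $\|a\|=O_P(K^{-\beta})$. Define
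$$e_j^l=g_j-\hat h_j^{[l]},\qquad e^l=\sum_je_j^l,\qquad e_{-j}^l=e^l-e_j^l,$$
so that $r_l=w+e^l$. We track the three quantities
$$E_l=\sum_j\|e_j^l\|,\qquad\Gamma_l=\max_j\|S_j^{1/2}r_l\|,\qquad Z_m=\sum_j\|\min(1,mS_j)^{1/2}w\|.$$

The selection rule maximizes $\langle r_l,(2S_j-S_j^2)r_l\rangle$. Since $\nu\le1$, it follows that
$$\|r_l\|^2-\|r_{l+1}\|^2\ge\nu\max_j\langle r_l,(2S_j-S_j^2)r_l\rangle\ge\nu\Gamma_l^2.\tag{B.1}$$

Let $l_0^j<l_1^j<\dots$ be the iterations at which $j$ is selected. At each of them, $e_j$ is replaced by $A_je_j-\nu S_j(w+e_{-j})$. With $\tau=\tau_j(l)$, this gives $e_j^l=o_j(\tau)-d_j^l$, where
$$o_j(\tau)=A_j^\tau g_j-(I-A_j^\tau)w,\qquad d_j^l=\sum_{u<\tau}\nu S_jA_j^{\tau-1-u}e_{-j}^{l_u^j}.\tag{B.2}$$
The interaction term $d_j^l$ satisfies
$$\|Q_j(t)d_j^l\|\le t\,\eta(t)\sum_{i<l}E_i,\qquad|Q_j(t)d_j^l|_j\le t^{1/2}\eta(t)\sum_{i<l}E_i.\tag{B.3}$$

**Lemma B.1.** *For $0\le l\le l'\le m$ and $D=\|r_l\|^2-\|r_{l'}\|^2$, we have $D^{1/2}+E_{l'}\lesssim E_l+Z_m$.*

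*Proof.* Let $\Delta_j=e_j^l-e_j^{l'}$. Since $|S_jr|_j=\|S_j^{1/2}r\|$, the Cauchy–Schwarz inequality and (B.1) give
$$\sum_j|\Delta_j|_j\le\nu\sum_{l\le i<l'}\Gamma_i\le(mD)^{1/2}.$$
From $1/\min(1,ms)\le1+1/(ms)$ we get $|\langle w,\Delta_j\rangle|\le Z_m(\|\Delta_j\|+m^{-1/2}|\Delta_j|_j)$. Hence
$$D+\|e^{l'}\|^2=\|e^l\|^2+2\sum_j\langle w,\Delta_j\rangle\le E_l^2+2Z_m(E_l+E_{l'}+D^{1/2}).$$
The claim follows because $E_{l'}\lesssim\|e^{l'}\|$ by Lemma A.1(a). ∎

**Proposition B.2.** *For large $N$, every vector $w$ and all $m\ge0$,*
$$E_m\lesssim\Phi_m:=(m+1)^{-\gamma}+Z_m.$$

*Proof.* Let $m\ge2$ and $t=b/m$, with $1\le b\le m$.

*High frequencies.* By (B.2), (B.3), (A.3) and Lemma A.1(d), for $l\le m$,
$$\|Q_j(t)e_j^l\|\lesssim t^\gamma+Z_m+t\,\eta(t)\sum_{i<m}E_i.$$

*Low frequencies.* Let $u_j=P_j(t)e_j^l$ and $u=\sum_ju_j$. Then $u=r_l-w-\sum_kQ_k(t)e_k^l$. Moreover, $|\langle u_j,r_l\rangle|\le t^{-1/2}\Gamma_l\|u_j\|$ and $|\langle u_j,w\rangle|\le Z_m\|u_j\|$. Taking the inner product with $u$ and using Lemma A.1(a) gives
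$$\sum_j\|u_j\|\lesssim t^{-1/2}\Gamma_l+Z_m+\sum_k\|Q_k(t)e_k^l\|.$$

*Recursion.* By (B.1) and Lemma B.1, some $l$ with $\lfloor m/2\rfloor\le l<m$ satisfies $\Gamma_l\lesssim m^{-1/2}(E_{\lfloor m/2\rfloor}+Z_m)$. Lemma B.1 also gives $E_m\lesssim E_l+Z_m$. Combining these bounds,
$$E_m\le C_1\Big\{b^{-1/2}E_{\lfloor m/2\rfloor}+b\,\eta(b/m)\,\frac1m\sum_{i<m}E_i+(b/m)^\gamma+Z_m\Big\},\tag{B.4}$$
where $C_1$ does not depend on $b$.

Since $Z_m$ is nondecreasing, we have $\Phi_{\lfloor m/2\rfloor}\le2\Phi_m$ and $m^{-1}\sum_{i<m}\Phi_i\le2\Phi_m/(1-\gamma)$. Fix $b$ with $2C_1b^{-1/2}\le1/3$. By Lemma A.1(b), there is a constant $m_0\ge\max(b,2)$ such that
$$2C_1b\,\eta(b/m)/(1-\gamma)\le1/3\qquad\text{for }m\ge m_0\text{ and large }N.$$

For $m\le m_0$, the claim follows from Lemma B.1 with $l=0$. If $m>m_0$ and $E_i\le M\Phi_i$ for all $i<m$, then (B.4) gives $E_m\le(2M/3+C_2)\Phi_m$. The induction closes for a large constant $M$. ∎

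*Proof of Theorem 3.1.* (a) By (A.1), $\mathbb E(Z_m^2\mid\text{design})\lesssim m^\theta/N+\|a\|^2$. The sample mean of $g_j^0$ is $O_P(N^{-1/2}+K^{-\beta})$. Now apply Proposition B.2 and Lemma A.1(a) and (d).

(b) Let $m^*\asymp N^{2\alpha/(2\beta+1)}$ be a grid point, and put $\delta_m=\hat h^{[m]}-\hat h^{[m^*]}$. Let $h$ be the regression function, and let primes refer to the validation sample. Minimality of $\hat m$ gives
$$\|\delta_{\hat m}\|'\le2\|h-\hat h^{[m^*]}\|'+2\max_m\frac{|\langle\varepsilon',\delta_m\rangle'|}{\|\delta_m\|'},$$
with $0/0=0$. The first term has the required order by (a) and Markov's inequality. The square of the second has conditional mean $\lesssim\log N/N$, since the grid has $O(\log N)$ points.

The Gram bound holds for both samples, so their empirical norms are equivalent on additive splines. Lemma A.1(a) transfers the bound on $\delta_{\hat m}$ to its components. ∎

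## C Proof of Theorem 3.2

The assumptions imply $m^{-\gamma}\lesssim\rho$, $K^{-\beta}=o(\rho)$ and $Z_m=O_P(\rho)$. By Proposition B.2, uniformly in $l\le m$,
$$E_l=O_P(\rho)\Big(\frac m{l+1}\Big)^\gamma,\qquad\sum_{l<m}E_l=O_P(m\rho).\tag{C.1}$$
Let $z_j(\tau)=w+o_j(\tau)=A_j^\tau(g_j+w)$. By (A.3) and (A.4), for fixed $\delta'>0$ and uniformly in $\delta'm\le\tau\le m$,
$$\|o_j(\tau)\|=O_P(\rho),\qquad\|S_j^{1/2}z_j(\tau)\|=O_P(\rho m^{-1/2}).\tag{C.2}$$

**Step 1: gains of the oracles.** Let $M$ be a function of $S_j$, non-random given the design, with $0\le M\le2S_jA_j^{2\tau}$ for some $\tau\in[\delta'm,m]$. Then
$$\langle g_j+w,M(g_j+w)\rangle=\mathbb E\big(\langle h_j+\varepsilon,M(h_j+\varepsilon)\rangle\mid\text{design}\big)+o_P(\rho^2/m).\tag{C.3}$$

To see this, note that $\|M\|\lesssim1/m$, $\operatorname{tr}M\lesssim m^{\theta-1}$ and $\langle g_j,Mg_j\rangle\lesssim\rho^2/m$. The form $\langle g_j+\varepsilon,M(g_j+\varepsilon)\rangle$ therefore has conditional mean $\lesssim\rho^2/m$. By (E), its conditional variance is
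$$\lesssim N^{-2}\operatorname{tr}M^2+N^{-1}\|Mg_j\|^2\lesssim m^{-\theta}(\rho^2/m)^2.$$
The approximation errors $P_ja$ and $P_jh_j-g_j$ have norm $o_P(\rho)$, so they contribute $o_P(\rho^2/m)$. This proves (C.3).

Take $M=A_j^{2\tau}-A_j^{2\tau+2}$. Denote the left side of (C.3) by $\hat p_j(\tau)$ and the expectation by $p_j(\tau)$. Thus $\hat p_j(\tau)=\|z_j(\tau)\|^2-\|z_j(\tau+1)\|^2$. Both gains are nonincreasing in $\tau$. By (E) and (A.2), for $1\le\tau\le\tau'\le m$,
$$p_j(\tau)\gtrsim\Big(\frac m\tau\Big)^{1-\theta}\frac{\rho^2}m,\qquad p_j(\tau)-p_j(\tau')\gtrsim(\tau'-\tau)\frac{\rho^2}{m^2}.\tag{C.4}$$

Minimality in (3.1) implies
$$p_j(\tau_j^*)\le p_k(\tau_k^*-1)\qquad\text{whenever }j\ne k\text{ and }\tau_k^*\ge1.\tag{C.5}$$
Choose $k$ with $\tau_k^*\ge m/J$. With probability tending to one, the right side is then $\lesssim\rho^2/m$. By (C.4), $\tau_j^*\ge c'm$ for all $j$.

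**Step 2: no learner is left behind.** Fix $\delta\in(0,1/2)$. We have $r_l-z_j(\tau_j(l))=e_{-j}^l-d_j^l$. For fixed $b$, Lemma A.1(b) gives $\eta(b/m)\to0$. Hence, by (B.3) and (C.1),
$$\big\|S_j^{1/2}Q_j(t)\{r_l-z_j(\tau_j(l))\}\big\|=o_P(\rho m^{-1/2}),\tag{C.6}$$
uniformly in $\delta m\le l\le m$ and $t\le b/m$.

By (B.1) and Lemma B.1, there is an iteration $l_*\in[\delta m,2\delta m)$ with $\Gamma_{l_*}=O_P(\rho m^{-1/2})$. Suppose that $\tau_j(l_*)\le\tau:=\lceil\delta'm\rceil$. Then (C.6) and monotonicity in $\tau$ give
$$\Gamma_{l_*}\ge\|S_j^{1/2}Q_j(1/\tau)z_j(\tau)\|-o_P(\rho m^{-1/2}).$$
By (C.3) and (A.2), the square of the norm on the right is at least $c\,\delta'^{\,\theta-1}\rho^2/m$ with probability tending to one, where $c$ does not depend on $\delta'$. Letting $\delta'\to0$ shows that $m/\tau_j(l_*)=O_P(1)$.

Selection counts are nondecreasing. So (C.2) applies to $\tau=\tau_j(l)$, uniformly in $l_*\le l\le m$. All estimates in Steps 3 and 4 are uniform over this range, and we omit the argument $\tau_j(l)$.

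**Step 3: expansion of the residual sum of squares.** We have $\|d_j^l\|\le\|o_j\|+\|e_j^l\|=O_P(\rho)$. Splitting the spectrum at $b/m$ and using (B.3),
$$|d_j^l|_j\le m^{1/2}\rho\,\{b^{-1/2}+b^{1/2}\eta(b/m)\}\,O_P(1).$$
Letting $N\to\infty$ and then $b\to\infty$ gives
$$|d_j^l|_j=o_P(m^{1/2}\rho).\tag{C.7}$$

For $k\ne j$ and fixed $t$,
$$\|P_ko_j\|\le\eta(t)\|o_j\|+e^{-\nu t\tau_j(l)}\|g_j\|+\|P_j(t)w\|.$$
The last two terms are $o_P(\rho)$, because $m^{-\gamma}\lesssim\rho$ and $P_j(t)$ has bounded rank. Letting $t\to0$ after $N\to\infty$ gives $\|P_ko_j\|=o_P(\rho)$.

Together with (C.2) and (C.7), this shows that $\langle o_j,o_k\rangle=o_P(\rho^2)$ for $j\ne k$, and that
$$\Big\langle w+\sum_ko_k,\,d_j^l\Big\rangle=\langle z_j,d_j^l\rangle+\sum_{k\ne j}\langle P_jo_k,d_j^l\rangle=o_P(\rho^2).$$
With $d^l=\sum_jd_j^l$, we have $r_l=w+\sum_ko_k-d^l$. Consequently,
$$\|r_l\|^2=\sum_j\|z_j\|^2-(J-1)\|w\|^2+\|d^l\|^2+o_P(\rho^2).\tag{C.8}$$
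At the iteration $l_*$, we also get from (C.7)
$$\|d^{l_*}\|^2=-\langle r_{l_*},d^{l_*}\rangle+o_P(\rho^2)\le\Gamma_{l_*}\sum_j|d_j^{l_*}|_j+o_P(\rho^2)=o_P(\rho^2).\tag{C.9}$$

**Step 4: greedy steps gain as much as the best oracle step.** Let $t=b/m$. By (B.1) and (C.6), for every $j$,
$$\|r_l\|^2-\|r_{l+1}\|^2\ge\nu(2-t)\|S_j^{1/2}Q_j(t)r_l\|^2\ge2\nu\|S_j^{1/2}Q_j(t)z_j\|^2-o_P(\rho^2/m).$$
On the other hand, $\hat p_j(\tau)\le2\nu\|S_j^{1/2}z_j(\tau)\|^2$, and
$$\|S_j^{1/2}P_j(t)z_j(\tau)\|\le e^{-\nu t\lfloor\tau/2\rfloor}\|S_j^{1/2}z_j(\lceil\tau/2\rceil)\|.$$
Using (C.2) and letting $b\to\infty$ after $N\to\infty$, we obtain
$$\|r_l\|^2-\|r_{l+1}\|^2\ge\max_j\hat p_j(\tau_j(l))-o_P(\rho^2/m).$$

Sum this over $l_*\le l<m$ and compare with (C.8). In (C.8), step $l$ reduces $\sum_j\|z_j\|^2$ by exactly $\hat p_{j_l}(\tau_{j_l}(l))$. With (C.9), this gives
$$\|d^m\|^2+\sum_{l_*\le l<m}\Big\{\max_j\hat p_j(\tau_j(l))-\hat p_{j_l}(\tau_{j_l}(l))\Big\}=o_P(\rho^2).\tag{C.10}$$
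All terms on the left are nonnegative. In particular, Lemma A.1(a) gives $\|d_j^m\|=o_P(\rho)$.

**Step 5: selection counts.** Suppose that $\tau_j(m)\ge\tau_j^*+4\delta m$. Then $\tau_k(m)\le\tau_k^*-1$ for some $k\ne j$. Let $\tau'=\tau_j^*+\lceil2\delta m\rceil$.

At least $\delta m$ iterations select $j$ when its count is at least $\tau'$, and all of them come after $l_*$. By (C.3), (C.5) and (C.4), each contributes to (C.10) at least
$$\hat p_k(\tau_k^*-1)-\hat p_j(\tau')\ge p_j(\tau_j^*)-p_j(\tau')-o_P(\rho^2/m)\ge c\,\delta\rho^2/m-o_P(\rho^2/m).$$
The total is of order $\delta^2\rho^2$. By (C.10), the supposed event thus has probability tending to zero. Since $\delta$ is arbitrary and both allocations sum to $m$, part (a) follows.

By (B.2), $\hat h_j^{[m]}-\hat h_j^{\rm or}(\tau_j(m))$ equals $d_j^m$ up to approximation errors of norm $o_P(\rho)$. Also, $\|o_j(\tau+1)-o_j(\tau)\|=\nu\|S_jz_j(\tau)\|=O_P(\rho/m)$ uniformly in $\delta'm\le\tau\le m$, by (A.3) and (C.2). So (a) implies (b).

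Finally, if $m^{-\gamma}=o(\rho)$, then (C.3) remains true with $h_j=0$ on its right side. The same proof then gives the last assertion. ∎

## D Proof of Theorem 3.3

The conditions of Theorem 3.2 hold. In addition, $K^{-\beta}=o(m^{-\gamma})$ and $m^{-\gamma}=o(N^{-1/2})$. With $\tau=\tau_j(m)$, equation (B.2) gives
$$\hat h_j^{[m]}(x)-h_j(x)=\sum_iW_i(\tau)\varepsilon_i+\big\{d_j^m-A_j^\tau g_j+(I-A_j^\tau)a+g_j-h_j\big\}(x).\tag{D.1}$$

**The remainder is $o_P(\rho)$, uniformly in $x$.** For $t\in\{1,1/2,1/4,\dots\}$, let $B_t=Q_j(t)-Q_j(t/2)$. Lemma A.1(c) gives $\|B_tv\|_\infty\lesssim t^{-\theta/2}\|B_tv\|$. By (B.2), (C.1) and $l_u^j\ge u$,
$$\|B_td_j^m\|\le O_P(\rho)\,\eta(t)\sum_{u<\tau}t(1-\nu t/2)^{\tau-1-u}\Big(\frac m{u+1}\Big)^\gamma=O_P(\rho)\,\eta(t)\min(1,tm),$$
uniformly in $t$. For the last step, split the sum at $u=\tau/2$ and use $m/\tau=O_P(1)$ and $\gamma<1$.

Since $\eta(t)\lesssim t^\theta+\omega$, the bands with $t\le t_1$ contribute at most
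$$O_P(\rho)\,(t_1^{\theta/2}+\omega m^{\theta/2})$$
to $\|d_j^m\|_\infty$. Here $\omega^2m^\theta\lesssim K^2\log N/N\to0$. For fixed $t_1$, the remaining bands contribute $O(\|d_j^m\|)=o_P(\rho)$. Hence $\|d_j^m\|_\infty=o_P(\rho)$.

Summing over bands with Lemma A.1(d) gives $\|A_j^\tau g_j\|_\infty\lesssim\tau^{\theta/2-\gamma}=o_P(\rho)$. By (A.1), $\|(I-A_j^\tau)a\|_\infty\lesssim m^{\theta/2}\|a\|=o_P(\rho)$. Finally, $\|g_j-h_j\|_\infty=O_P(K^{1/2-\beta}+N^{-1/2})=o_P(\rho)$.

**The leading term.** The weights are
$$W_i(\tau)=N^{-1}\sum_k\{1-(1-\nu s_{jk})^\tau\}\varphi_{jk}(x)\varphi_{jk}(x_{ij}).$$
For $c'm/2\le\tau\le m$, Lemma A.1(c), (A.1) and (A.3) give
$$\sum_iW_i(\tau)^2\asymp\rho^2,\qquad\max_i|W_i(\tau)|\lesssim\rho^2,\qquad\sum_i\{W_i(\tau+1)-W_i(\tau)\}^2\lesssim\frac{\rho^2}{m^2}.\tag{D.2}$$
Put $\xi_i=\langle\ell,\varepsilon_i\rangle_{\mathbb H}$ and
$$U(\tau)=\sum_iW_i(\tau)\xi_i,\qquad G(\tau)=\Big(\sum_iW_i(\tau)^2\xi_i^2\Big)^{1/2}.$$

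Condition on the design, so that $\tau_j^*$ is fixed. Let $\sigma^2\asymp\rho^2$ be the variance of $U(\tau_j^*)$. By (D.2), $\sum_iW_i(\tau_j^*)^4\lesssim\rho^6=o(\sigma^4)$. Lyapunov's theorem gives $U(\tau_j^*)/\sigma\to\mathcal N(0,1)$, and Chebyshev's inequality gives $G(\tau_j^*)/\sigma\to1$ in probability.

Each increment of $U$ or $G$ has mean absolute value $\lesssim\rho/m$. Their oscillations over $|\tau-\tau_j^*|\le\delta m$ therefore have mean $\lesssim\delta\rho$. By Theorem 3.2(a), replacing $\tau_j^*$ with $\tau_j(m)$ changes both by $o_P(\rho)$.

Lastly, $\|r_m-\varepsilon\|=O_P(\rho)$, so
$$|\hat\sigma-G(\tau_j(m))|\lesssim\max_i|W_i(\tau_j(m))|\,N^{1/2}\|r_m-\varepsilon\|=O_P(\rho\,m^\theta N^{-1/2})=o_P(\rho).$$
Together with (D.1), this proves the limit.

For a contrast, replace $\varphi_{jk}(x)$ by $\varphi_{jk}(x)-\varphi_{jk}(x')$. The lower bound in Lemma A.1(c) persists for small $t$, since the bump in its proof then vanishes at $x'$. ∎

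## E Proof of Theorem 4.1

Constants now do not depend on $J$. We use only the single-covariate statements of Lemma A.1, which hold for all $j$ simultaneously by a union bound. Put
$$\Lambda=\log N,\qquad\xi=C(\Lambda/N)^{1/2},\qquad n(m)=\min\{m,J^{1-\theta}m^\theta\}.$$
By concavity, $\sum_j\tau_j(m)^\theta\le n(m)$. The definition of $\zeta$ gives $n(N^\zeta)\asymp N^{1-\zeta}$.

For $v\in V_j$, let $[v]=\|v\|^{1-\theta}|v|_j^\theta\le|v|_j$. Let $F_i$ be the sum of a fixed bounded function of $x_{i1}$ and, possibly, $\varepsilon_i$. With probability tending to one, for all $j\ne k$, $v\in V_j$ and $u\in V_k$,
$$\big|\langle F,v\rangle-\mathbb E\langle F_1,v(x_{1j})\rangle_{\mathbb H}\big|\le\xi[v],\qquad|\langle u,v\rangle|\le\xi[u][v].\tag{E.1}$$
The expectation treats $v$ as fixed.

To prove (E.1), expand the splines in the cosine basis. The norms of the coefficients of $v$ sum to $\lesssim\|v\|_{L^2}^{1/2}\|v\|_{H^1}^{1/2}\lesssim[v]$. Frequencies above $N^3$ contribute $\lesssim N^{-3/2}\|v\|_{H^1}\lesssim N^{-1/2}\|v\|$ to this sum.

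For the polynomially many remaining frequencies, consider the empirical means of $F$ times a cosine, and of products of two cosines. All of them are within $C(\Lambda/N)^{1/2}$ of their expectations. This follows from Gaussian concentration and Hoeffding's inequality in Hilbert space (Pinelis, 1994). For the second bound in (E.1), use $\langle u,v\rangle=\langle u-\int u,v\rangle$, whose population value is zero by independence.

### E.1 Upper bound

Use the notation of appendix B, with $g_1^0=\Pi h_1$ and $g_j=0$ for $j>1$. The bounded function $h_1-\Pi h_1$ is orthogonal in the population to every spline in any one covariate. So (E.1) gives $|\langle w,v\rangle|\le\xi[v]$ for $v\in V_j$.

Let $B_l=\sum_j|e_j^l|_j$, so that $B_0\lesssim1$. For unit vectors $v\in V_j$, we have $[S_j^{1/2}A_j^kv]\lesssim(k+1)^{-(1-\theta)/2}$. By duality,
$$|S_jA_j^k(w+e_{-j}^l)|_j\lesssim\xi(1+B_l)(k+1)^{-(1-\theta)/2}.$$
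Insert this in (B.2), and note that $\sum_j\tau_j(l)^{(1+\theta)/2}\le\{m\,n(m)\}^{1/2}$ for $l\le m$. This yields
$$B_l\le B_0+C\xi\{m\,n(m)\}^{1/2}\Big(1+\max_{i<l}B_i\Big).$$
At $m=\lfloor N^{\zeta-\epsilon}\rfloor$, we have $\xi^2m\,n(m)\to0$. Hence $B_l\lesssim1$ for all $l\le m$.

We now use a standard argument for greedy algorithms (DeVore and Temlyakov, 1996). Let $L_l=\|r_l\|^2-\|w\|^2$. Then
$$L_l=2\langle r_l,e^l\rangle-\|e^l\|^2\le2\Gamma_lB_l.$$
By (B.1), $L_l-L_{l+1}\gtrsim L_l^2$ as long as $L_l>0$. Therefore $L_m\lesssim1/m$.

Put $G=\sum_j[e_j^m]\lesssim1$ and $T=1/m+\xi G$. By (E.1),
$$\|e^m\|^2=L_m-2\langle w,e^m\rangle\lesssim T,\qquad\sum_j\|e_j^m\|^2\le\|e^m\|^2+\xi G^2\lesssim T.$$
Hölder's inequality gives $G\le(\sum_j\|e_j^m\|)^{1-\theta}B_m^\theta\lesssim(JT)^{(1-\theta)/2}$. Solving for $T$,
$$T\lesssim\frac1m+\min\big\{\xi,\,(\xi^2J^{1-\theta})^{1/(1+\theta)}\big\}\lesssim\frac1m.$$
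Since $\hat h^{[m]}-h=\bar\varepsilon-a-e^m$ and $K^{-2\alpha}\le N^{-\zeta}$, part (a) follows.

### E.2 Lower bound

Let $R=N^{-\zeta-\epsilon}$ with $\zeta+\epsilon<1$, and let $k=\lceil R^{-\theta}\rceil$. For a unit vector $\ell\in\mathbb H$ and a small constant $c$, take
$$h_1(x)=c\,k^{-2\alpha}\Big(\frac{d}{dx}\Big)^{\alpha}\sin^{2\alpha}(\pi kx)\;\ell.$$
This function has integral zero and lies in the unit ball of $H^\alpha$. It satisfies $\|h_1\|_{L^2}\asymp\|h_1\|_\infty\asymp R^{1/2}$. Integration by parts gives $|\int\langle h_1,v\rangle_{\mathbb H}|\lesssim R\|v\|_{H^\alpha}$.

Let $f$ be the empirically centered vector of $h_1$. Apply (E.1) to $R^{-1/2}h_1$, and note that $\xi=o(R^{1/2})$. With probability tending to one,
$$\|f\|^2\asymp R,\qquad\max_j\|S_j^{1/2}f\|\lesssim R.\tag{E.2}$$

Write $u_l=\sum_j\hat h_j^{[l]}$. Then $\|\hat h^{[l]}-h\|\ge\|u_l-f\|$. It thus suffices to derive a contradiction from
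$$\|u_m-f\|\le\|f\|/2$$
for some $m\ge1$. The events used below have probability tending to one and do not depend on $m$. Put
$$D=\|r_0\|^2-\|r_m\|^2,\qquad M=\sum_j\tau_j(m)S_j,\qquad V=\min\{n(m),JK,N\}/N.$$

**Many iterations are needed.** For every $z\in\mathbb H^N$, the Cauchy–Schwarz inequality and (B.1) give
$$\langle z,u_m\rangle=\nu\sum_{l<m}\langle S_{j_l}^{1/2}z,S_{j_l}^{1/2}r_l\rangle\le D^{1/2}\|M^{1/2}z\|.\tag{E.3}$$
Take $z=f$ and use $\langle f,u_m\rangle\ge\|f\|^2/2$ together with (E.2). This yields
$$mD\gtrsim1.\tag{E.4}$$

**These iterations fit noise.** We claim that
$$V\lesssim\Lambda^C(D+R).\tag{E.5}$$
For all integers $q\in[\Lambda^2,K]$, with $t=q^{-2\alpha}$, we have with probability tending to one
$$\min_j\|P_j(t)\varepsilon\|^2\gtrsim q/N,\qquad\Big\|\sum_jP_j(t)\Big\|\lesssim\Lambda+Jq/N.\tag{E.6}$$
The first bound is a chi-square tail bound, since $P_j(t)$ has rank $\asymp q$.

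For the second, set $P_j(t)$ to zero when the Gram bound fails for covariate $j$. These matrices are independent. Their laws are invariant under permutations of the observations, and they annihilate constants. Each mean therefore has norm $\lesssim q/N$. Now apply the matrix Chernoff bound (Tropp, 2012): a sum of independent $N\times N$ projections whose mean has norm $\bar\mu$ has norm at least $x\ge e\bar\mu$ with probability at most $N(e\bar\mu/x)^x$.

Fix such a $q$ and a small constant $c_1$. If $\Gamma_l^2\ge c_1tq/N$ for all $l<m$, then (B.1) gives $D\gtrsim mq^{1-2\alpha}/N$.

Otherwise, let $l<m$ be the first iteration at which this fails. Then $\|P_j(t)r_l\|\le\|P_j(t)\varepsilon\|/2$ for every $j$. Hence $\|P_j(t)(u_l-f)\|^2\gtrsim q/N$ for every $j$. Summing over $j$ and using (E.6),
$$\|u_l-f\|^2\gtrsim\Lambda^{-1}\min(Jq/N,1).$$
Since $\Gamma_l\le\Gamma_i$ for $i<l$, we have $|\langle r_l,u_l\rangle|\le\nu\sum_{i<l}\Gamma_i^2\le D$. It follows that
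$$\|u_l\|^2=\|r_0\|^2-\|r_l\|^2-2\langle r_l,u_l\rangle\le3D.$$

In both cases,
$$D+R\gtrsim\frac{\min\{mq^{1-2\alpha},\,Jq,\,N\}}{N\Lambda}.$$
Choosing $q=\lceil(m/J)^\theta\rceil$, truncated to the allowed range, proves (E.5).

**A small fit cannot absorb that much noise.** Let $b=N^{-\epsilon}$ and $\Psi=\min(1,M/b)$. Split each nonzero term $\tau_jS_j$ of $M$ at the eigenvalue $b/\tau_j$ of $S_j$. By Lemma A.1(c) and (A.1), this writes $M$ as a sum of two positive semidefinite matrices. The first has rank $\lesssim b^{-\theta}n(m)$, and the second has trace $\lesssim b^{1-\theta}n(m)$. Weyl's inequality gives $\operatorname{tr}\Psi\lesssim b^{-\theta}n(m)$.

The matrix $\Psi$ depends on the errors only through the vector of selection counts. The number of possible vectors is at most $J^m$, and at most $(2em/J)^J$ when $m\ge J$. Its logarithm is thus $\lesssim\Lambda n(m)$.

For a fixed count vector, Gaussian concentration gives $N\|\Psi^{1/2}\varepsilon\|^2\lesssim\operatorname{tr}\Psi+x$ with probability at least $1-e^{-x}$. Take $x=C\Lambda n(m)$ and a union bound over all count vectors and all $m$. This is possible because $\sum_me^{-\Lambda m^\theta}\to0$. Moreover, $\Psi$ is dominated by the projection onto $\sum_jV_j$, which has rank $\lesssim\min(JK,N)$. Altogether,
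$$\|\Psi^{1/2}\varepsilon\|^2\lesssim\Lambda b^{-\theta}V.$$

Split $\varepsilon$ according to whether the eigenvalues of $M$ exceed $b$, and apply (E.3) to the part where they do not. This gives
$$\langle\varepsilon,u_m\rangle\le\|\Psi^{1/2}\varepsilon\|\,\{\|u_m\|+(bD)^{1/2}\}.$$
We have $D\le2\langle f+\varepsilon,u_m\rangle$ and $\|u_m\|\lesssim R^{1/2}$. With (E.5), the quantity $T=D+R$ therefore satisfies
$$T\lesssim R+\Lambda^C(b^{-\theta}TR)^{1/2}+\Lambda^Cb^{(1-\theta)/2}\,T.$$
The last term is $o(T)$. Since $\theta\le1/2$, it follows that $T\lesssim\Lambda^CN^{-\zeta-\epsilon/2}$.

By (E.4), $m\ge N^\zeta$ for large $N$. Since $n(N^\zeta)\asymp N^{1-\zeta}$ and $JK\ge N^{1-\zeta}$, we obtain $V\gtrsim N^{-\zeta}$. But (E.5) gives $V\lesssim\Lambda^CN^{-\zeta-\epsilon/2}$, a contradiction. Hence $\|u_m-f\|^2>\|f\|^2/4\gtrsim R$ for all $m\ge0$, which proves (b). ∎
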